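\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf $\cN{=}\,3$ supersymmetric mechanics on arbitrary curved spaces and the obstruction to $\cN{=}\,4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}\noindent
The curved Witten--Dijkgraaf--Verlinde--Verlinde equations of $\cN{=}\,4$ mechanics can be solved only for Hessian metrics, and they leave finitely many free parameters in the prepotential. We remove both restrictions by changing the number of fermions. With three supercharges, linear in the momenta and at most cubic in the fermions, these equations generalize to the Gauss--Codazzi--Ricci equations of an isometric immersion. Nash's theorem then gives $\cN{=}\,3$ mechanics for every Riemannian metric and every prepotential. The models can be taken free of ghosts on $\R^n$ and on tori, and hence locally on any manifold. The number three is optimal: in dimension $n\geq3$ a generic metric admits no four such supercharges, for any number of fermions. A fourth supercharge exists for every metric if quintic terms and a fermionic ghost are allowed.
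\end{abstract}

\section{Introduction}
The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations \cite{WDVV} govern $\cN{=}\,4$ supersymmetric mechanics in flat space \cite{Wyllard}. On an $n$-dimensional Riemannian manifold $(M,g)$ their role is taken by the curved WDVV equations \cite{cWDVV} for a totally symmetric tensor $F_{ijk}$,
\be\label{cW}
\nabla_iF_{jkl}=\nabla_jF_{ikl}\qquad\textrm{and}\qquad
R_{ijkl}+F_{ikm}F_{jl}{}^m-F_{jkm}F_{il}{}^m=0 .
\ee
Kozyrev, Krivonos, Lechtenfeld, Nersessian and Sutulin \cite{KKLNS} added potentials to this construction, without and with spin variables. The respective prepotentials must obey
\be\label{pre}
\nabla_i\partial_jW+F_{ij}{}^k\partial_kW=0\qquad\textrm{and}\qquad
\nabla_i\partial_jU-\partial_iU\partial_jU+F_{ij}{}^k\partial_kU=0 .
\ee
They solved \p{cW} and \p{pre} on $so(n)$-invariant spaces by lifting flat solutions. Their models have $4n$ fermions, and the supercharges consist of terms of the types $p\psi$, $\psi\psi\psi$ and $\psi$. We call supercharges of this form \emph{cubic}.

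It has since become clear that \p{cW} is locally solvable exactly when $g$ is a Hessian metric \cite{Kozyrev} (see also \cite{Vollmer}). Every surface is locally Hessian \cite{Bryant}, but a generic metric with $n\geq3$ is not \cite{AA}. Moreover, once $F$ is chosen, \p{pre} determines $dW$ from its value at one point. The $\cN{=}\,3$ and $\cN{=}\,4$ sigma models of \cite{CP,Hull} also need special geometric structures on the target. To our knowledge, the largest supersymmetry available so far for an arbitrary metric and prepotential has been the $\cN{=}\,2$ of Witten's model \cite{Witten}. On the other hand, extra fermions are known to remove obstructions to extended supersymmetry in Calogero models \cite{KLS}.

The purpose of this paper is to determine how much supersymmetry an arbitrary curved space can carry when the number of fermions is left free. We work with classical Poisson brackets, and call a model \emph{ghost-free} if the bracket of its fermions is positive definite. The results are as follows.
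\begin{itemize}
\item For every smooth metric $g$, every function $W$ and every constant $c>0$ there are three cubic supercharges whose Hamiltonian has the bosonic part $g^{ij}(p_ip_j+\partial_iW\partial_jW)+c$. The model can be chosen ghost-free if $M$ is diffeomorphic to $\R^n$ or to a torus. Locally, every positive potential occurs in a ghost-free model.
\item For $n\geq3$ a generic metric admits no four cubic supercharges on any open set, whatever the number and signature of the fermions.
\item For every $g$, $W$ and $c>0$ there are four supercharges which are linear in the momenta and at most quintic in the fermions. These models contain a ghost.
\end{itemize}
In Section~2 we construct the three supercharges and derive structure equations which contain \p{cW} and \p{pre} as a special case. Section~3 solves them for arbitrary metrics and prepotentials, and Section~4 gives examples on the (pseudo-)sphere. The fourth supercharge is the subject of Section~5. We end with some open questions.

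\section{Symplectic structure, supercharges and Hamiltonian}
We look for real supercharges obeying
\be\label{alg}
\{Q_\alpha,Q_\beta\}=\delta_{\alpha\beta}\,H ,\qquad \alpha,\beta=1,\ldots,\cN ,
\ee
with $\cN{=}\,3$ until Section~5. The usual factor $\pm{\rm i}$ in the bracket of real fermions is absorbed by multiplying fermions and supercharges by an eighth root of unity. All coefficients below are then real.

Let $E$ be a vector bundle of rank $K$ over $M$, with a nondegenerate fibre metric $\kappa_{ab}$ and a metric connection $\omega_i{}^a{}_b$. We use $3n+K$ fermions: a triplet $\psi^i_\alpha$ of tangent vectors and a singlet $\chi^a$ with values in $E$. Their covariant Poisson brackets, of the standard type \cite{Rothstein,KKLNS}, are
\be\label{PB}
\begin{aligned}
&\{x^i,p_j\}=\delta^i_j,\qquad \{\psi^i_\alpha,\psi^j_\beta\}=\delta_{\alpha\beta}\,g^{ij},\qquad \{\chi^a,\chi^b\}=\kappa^{ab},\\
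&\{p_i,\psi^j_\alpha\}=\Gamma^j_{ik}\psi^k_\alpha,\qquad \{p_i,\chi^a\}=\omega_i{}^a{}_b\chi^b,\\
&\{p_i,p_j\}=\tfrac12R_{klij}\,\psi^k_\alpha\psi^l_\alpha+\tfrac12R^E_{abij}\,\chi^a\chi^b .
\end{aligned}
\ee
Here $[\nabla_i,\nabla_j]u^k=R^k{}_{lij}u^l$, and $R^E$ is defined in the same way. Indices $i,j,\ldots$ are moved with $g$ and indices $a,b$ with $\kappa$, and a dot denotes either contraction. In orthonormal frames the brackets become canonical after a shift of $p_i$ by a fermion bilinear. The model is ghost-free when $\kappa>0$.

\subsection{Standard supercharges}
We take $Q_\alpha=q_\alpha+C_\alpha+w_\alpha$ with
\be\label{Q}
q_\alpha=\psi^i_\alpha p_i,\qquad
C_\alpha=\tfrac12\epsilon_{\alpha\beta\gamma}F_{ija}\,\psi^i_\beta\psi^j_\gamma\chi^a,\qquad
w_\alpha=\epsilon_{\alpha\beta\gamma}\,\psi_\beta\cdot u_\gamma+\nu_\alpha\cdot\chi .
\ee
The tensor $F_{ija}=F_{jia}$ takes values in $E$, the $u_\alpha$ are vector fields, and the $\nu_\alpha$ are sections of $E$. It is convenient to form sections $v_\alpha=(u_\alpha,\nu_\alpha)$ of $TM\oplus E$, and to give this bundle the metric and connection
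\be\label{D}
\langle v,v'\rangle=u\cdot u'-\nu\cdot\nu',\qquad
\cD_iv=\big(\nabla_iu_j+F_{ija}\nu^a,\ \nabla_i\nu_a+F_{ija}u^j\big).
\ee
The connection $\cD$ preserves $\langle\cdot,\cdot\rangle$.

Let us compute $\{Q_1,Q_2\}$. For $f$ independent of the momenta one has
\be
\{q_\alpha,f\}=p^i\,\frac{\partial f}{\partial\psi^i_\alpha}-\psi^i_\alpha\nabla_if ,
\ee
with left derivatives and with $\nabla_i$ acting on the coefficients of $f$. Since $C_1=F_{ija}\psi_2^i\psi_3^j\chi^a$ and $C_2=F_{ija}\psi_3^i\psi_1^j\chi^a$, the contributions are
\begin{align}
\{q_1,q_2\}&=\tfrac12\,\psi_1^i\psi_2^j\big(R_{ijkl}\,\psi_3^k\psi_3^l+R^E_{abij}\,\chi^a\chi^b\big),\label{b1}\\
\{C_1,C_2\}&=-\psi_1^i\psi_2^j\big(F_{jka}F_{il}{}^a\,\psi_3^k\psi_3^l+F_{jma}F_i{}^m{}_b\,\chi^a\chi^b\big),\label{b2}\\
\{q_1,C_2\}+\{q_2,C_1\}&=\nabla_iF_{jka}\,\big(\psi_1^i\psi_1^j-\psi_2^i\psi_2^j\big)\psi_3^k\chi^a,\label{b3}\\
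\{q_1,w_2\}+\{q_2,w_1\}&=\nabla_iu_{3j}\big(\psi_1^i\psi_1^j-\psi_2^i\psi_2^j\big)
-\nabla_iu_{1j}\,\psi_1^i\psi_3^j+\nabla_iu_{2j}\,\psi_2^i\psi_3^j\nonumber\\
&\qquad-\big(\nabla_i\nu_{2a}\,\psi_1^i+\nabla_i\nu_{1a}\,\psi_2^i\big)\chi^a,\label{b4}\\
\{C_1,w_2\}+\{C_2,w_1\}&=F_{ija}\big[-\nu_1^a\,\psi_1^i\psi_3^j+\nu_2^a\,\psi_2^i\psi_3^j-(u_2^j\psi_1^i+u_1^j\psi_2^i)\chi^a\big],\label{b5}\\
\{w_1,w_2\}&=-\langle v_1,v_2\rangle .\label{b6}
\end{align}
In \p{b1} the terms with three fermions $\psi_1$ or three fermions $\psi_2$ vanish by the first Bianchi identity. In \p{b3} and \p{b4} the terms containing $p_i$ cancel between the two brackets.

Setting the coefficient of each fermion monomial to zero, here and in the cyclic permutations, we obtain
\begin{align}
&R_{ijkl}+F_{ika}F_{jl}{}^a-F_{jka}F_{il}{}^a=0,\label{G}\\
&\nabla_iF_{jka}-\nabla_jF_{ika}=0,\label{C}\\
&R^E_{abij}+F_{ima}F_j{}^m{}_b-F_{jma}F_i{}^m{}_b=0,\label{Ri}
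\end{align}
and
\be\label{v}
\cD_iv_\alpha=0,\qquad \langle v_\alpha,v_\beta\rangle=-c\,\delta_{\alpha\beta},\qquad c=\textrm{const}.
\ee
The diagonal part of the last condition comes from $\{w_\alpha,w_\beta\}=\delta_{\alpha\beta}\,u_\gamma\cdot u_\gamma-\langle v_\alpha,v_\beta\rangle$.

These equations are also sufficient. They are invariant under $SO(3)$ rotations of the triplet $v_\alpha$, and rotating $v_\alpha$ and $\psi_\alpha$ together rotates $Q_\alpha$. So the symmetric matrix $\{Q_\alpha,Q_\beta\}$ has a vanishing $(1,2)$ entry in every oriented orthonormal basis of $\R^3$, and it must be a multiple of $\delta_{\alpha\beta}$. Evaluating $\{Q_3,Q_3\}$ with the help of \p{G}--\p{v} gives the Hamiltonian
\be\label{H}
\begin{aligned}
H={}&g^{ij}p_ip_j+u_\alpha\cdot u_\alpha+c
+F_{ija}\big(\epsilon_{\alpha\beta\gamma}\nu^a_\alpha\psi^i_\beta\psi^j_\gamma+2u^i_\alpha\psi^j_\alpha\chi^a\big)\\
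&+\tfrac14R_{ijkl}\,\psi^i_\alpha\psi^j_\alpha\psi^k_\beta\psi^l_\beta
+\tfrac12R^E_{abij}\,\psi^i_\alpha\psi^j_\alpha\chi^a\chi^b
-2\nabla_kF_{ija}\,\psi_1^i\psi_2^j\psi_3^k\chi^a .
\end{aligned}
\ee

\subsection{Supercharges with spin variables}
As in \cite{KKLNS}, one may add $su(2)$ currents, $\{J_\alpha,J_\beta\}=\epsilon_{\alpha\beta\gamma}J_\gamma$. We put $v_\alpha=J_\alpha\hat v$ in \p{Q}, with a single section $\hat v=(u,\nu)$. The only new contribution to $\{Q_1,Q_2\}$ comes from the bracket of the currents in $\{w_1,w_2\}$. With $a_\alpha=u\cdot\psi_\alpha$ and $b=\nu\cdot\chi$ it equals
\be
-J_1\,a_1a_3+J_2\,a_2a_3-(J_2\,a_1+J_1\,a_2)\,b .
\ee
Comparison with \p{b4} and \p{b5} shows that it replaces $\cD_i$ by $\cD_i+u_i$. The $SO(3)$ argument applies again, now with $J_\alpha$ rotated. Hence \p{alg} holds if \p{G}--\p{Ri} are satisfied together with
\be\label{vspin}
\cD_i\hat v+u_i\hat v=0,\qquad \langle\hat v,\hat v\rangle=0 .
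\ee
The bosonic potential is $J_\alpha J_\alpha\,u\cdot u$.

Now choose $E=TM$ with $\kappa=g$ and the Levi-Civita connection, and take $F_{ijk}$ totally symmetric. Then \p{Ri} coincides with \p{G}, and \p{G}, \p{C} are the curved WDVV equations \p{cW}. The choice $v_1=v_2=0$, $v_3=(\nabla W,\nabla W)$ turns \p{v} into the first equation in \p{pre}, and $\hat v=-(\nabla U,\nabla U)$ turns \p{vspin} into the second. Thus every solution of the equations of \cite{KKLNS} is a solution of ours. The additional freedom is that $E$ need not be tied to $TM$.

\section{Arbitrary spaces}
\subsection{Solution of the structure equations}
Equations \p{G}--\p{Ri} state that $\cD$ is flat. They are the Gauss, Codazzi and Ricci equations of submanifold theory.

Indeed, let $X$ be an isometric immersion of $(M,g)$ into a flat pseudo-Riemannian space with metric $\langle\cdot,\cdot\rangle$. Take for $E$ the normal bundle with its normal connection, for $F_{ij}{}^a$ the second fundamental form, and set
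\be\label{kappa}
\kappa=-\langle\cdot,\cdot\rangle\big|_E .
\ee
The Gauss and Weingarten formulas identify $\cD$ with the ambient derivative, which is flat. So \p{G}--\p{Ri} hold. Any constant ambient vector $v$ obeys $\cD v=0$, and its tangential part is
\be\label{Wv}
u=\nabla W\qquad\textrm{with}\qquad W=\langle v,X\rangle .
\ee
If $v$ is null and $W=\textrm{e}^{-U}$ is positive, then $\hat v=v/W$ solves \p{vspin}, and the potential is $J_\alpha J_\alpha\,g^{ij}\partial_iU\partial_jU$.

Because of the sign in \p{kappa}, the model is ghost-free exactly when all normal directions are timelike. We write $\R^{m,m'}$ for flat space with $m$ spacelike and $m'$ timelike directions. The curved WDVV equations describe the special case of Lagrangian submanifolds of $\R^{n,n}$, whose relation to Hessian metrics is well known \cite{Totaro}. Another realization of the WDVV equations by submanifolds is given in \cite{Mokhov}.

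\subsection{Realizing a given metric and given prepotentials}
We use Nash's theorem \cite{Nash}: every smooth Riemannian $n$-manifold, compact or not, has a smooth isometric embedding into a Euclidean space $\R^L$, where $L$ depends only on $n$.

Let a metric $g$, three functions $W_\alpha$ and a constant $c>0$ be given, and define
\be
g'=g+c^{-1}dW_\alpha\,dW_\alpha .
\ee
If $Y$ embeds $(M,g')$ isometrically into $\R^L$, then
\be\label{X1}
X=\big(Y;\ W_\alpha/\sqrt c\,\big)\in\R^{L,3}
\ee
induces the metric $g$. Let $e_\alpha$ be the timelike unit vectors along the last three axes. The vectors $v_\alpha=-\sqrt c\,e_\alpha$ satisfy \p{v} and $\langle v_\alpha,X\rangle=W_\alpha$. We therefore have globally defined $\cN{=}\,3$ mechanics with the bosonic Hamiltonian
\be\label{Hbos}
H_{\rm bos}=g^{ij}p_ip_j+g^{ij}\partial_iW_\alpha\partial_jW_\alpha+c ,
\ee
with no condition on $g$ or $W_\alpha$. Setting $W_1=W_2=0$ gives the form stated in the Introduction.

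For spin variables and an arbitrary $U$, embed $(M,g)$ into $\R^L$ and append two null coordinates $X^+=\textrm{e}^{-U}$ and $X^-=0$ with metric $2\,dX^+dX^-$. The induced metric is unchanged, and $v=\partial/\partial X^-$ is a null vector with $\langle v,X\rangle=\textrm{e}^{-U}$.

\subsection{Removing the ghosts}
The embedding \p{X1} has spacelike normals. To avoid them, suppose that $M$ carries a flat Riemannian metric $g_0$ for which $g_0-g'$ is positive definite. Let $Y$ now embed $(M,g_0-g')$ isometrically into $\R^L$, and consider the graph
\be\label{X2}
X(x)=\big(x;\ Y(x),\ W_\alpha(x)/\sqrt c\,\big)\in(M,g_0)\times\R^{0,L+3}.
\ee
The induced metric is $g_0-(g_0-g')-c^{-1}dW_\alpha dW_\alpha=g$. The ambient space is flat and has exactly $n$ spacelike directions, so $\kappa>0$. With the same $v_\alpha$ as before we obtain a ghost-free model with the Hamiltonian \p{Hbos} and $3n+L+3$ fermions.

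On a torus, or any compact manifold admitting a flat metric, a large multiple of that metric serves as $g_0$. On $\R^n$ choose a smooth positive nondecreasing function $\mu(r)$, constant near $r=0$, such that $\mu(|x|)^2$ exceeds all eigenvalues of the matrix $g'_{ij}(x)$. The Jacobian of the map $x\mapsto\mu(|x|)\,x$ is symmetric, with eigenvalues $\mu$ and $\mu+r\mu'\geq\mu$. Hence the pullback $g_0$ of the Euclidean metric by this map exceeds $g'$. This settles every metric on $\R^n$, and so every coordinate ball in every manifold.

Locally the potential is arbitrary as well. If $V$ is smooth and $V(x_0)>0$, pick $0<c<V(x_0)$. The eikonal equation $g^{ij}\partial_iW\partial_jW=V-c$ has a smooth solution near $x_0$ by the method of characteristics, and \p{Hbos} becomes $g^{ij}p_ip_j+V$.

The models with spin variables can be made ghost-free near any point where $dU\neq0$. Take $x^1=\textrm{e}^{-U}$ as a coordinate and $g_0=\mu^2dx^idx^i>g$ with constant $\mu$. Let $Y$ embed $g_0-g$, and set $X=(\mu x;Y,0)\in\R^{n,L+1}$. The sum of the first and last basis vectors, divided by $\mu$, is a null vector $v$ with $\langle v,X\rangle=\textrm{e}^{-U}$.

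For analytic metrics without potential, few fermions suffice. By Friedman's theorem \cite{Friedman}, an analytic Riemannian metric embeds locally and isometrically into $\R^{n,K}$ with $K=n(n-1)/2$. In particular, every analytic three-dimensional metric locally has a ghost-free $\cN{=}\,3$ extension with $12$ fermions, the same number as in \cite{KKLNS}.

\section{Examples on the (pseudo-)sphere}
\subsection{Free motion}
For a space of constant curvature $\varepsilon=\pm1$ one singlet fermion is enough. With $\kappa=-\varepsilon$ and $F_{ij}=g_{ij}$, equations \p{G}--\p{Ri} hold by inspection, and
\be
Q_\alpha=\psi^i_\alpha p_i+\tfrac12\epsilon_{\alpha\beta\gamma}\,(\psi_\beta\cdot\psi_\gamma)\,\chi,\qquad \{\chi,\chi\}=-\varepsilon .
\ee
These supercharges are invariant under all isometries. On the hyperboloid the model is ghost-free. On the sphere $\chi$ is a ghost, but \p{X2} gives a ghost-free model on the sphere with one point removed.

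\subsection{The Higgs oscillator on the hyperboloid}
Write the hyperboloid as $|{\bf z}|^2-y^2=-1$ with ${\bf z}\in\R^n$ and $y\geq1$. Let $W(y)$ be any function with $W'^2<c$, and define
\be
X=\big({\bf z};\ T(y),\,0,\,0,\,W(y)/\sqrt c\,\big)\in\R^{n,4},\qquad T'=\sqrt{1-W'^2/c}\ .
\ee
The induced metric is $d{\bf z}^2-dy^2$, the metric of the hyperboloid. We get a ghost-free model with $3n+4$ fermions and the potential $(y^2-1)W'^2+c$. For $W=\Omega\log y$ and $c>\Omega^2$ this is
\be
V=\Omega^2\tanh^2\tau+c,\qquad y=\cosh\tau ,
\ee
the Higgs oscillator \cite{Higgs}. The lifts in \cite{KKLNS} which produce this potential use a flat solution with $x^iF^{(0)}_{ijk}=\pm\delta_{jk}$, and such a solution is singular at least at the origin. Here all structure functions are smooth on the whole hyperboloid.

\section{The fourth supercharge}
\subsection{General cubic supercharges}
We now drop the ansatz \p{Q}. Take any number $r$ of fermions, and use local canonical variables with $\{p_i,p_j\}=\{p_i,\psi^A\}=0$ and $\{\psi^A,\psi^B\}=\eta^{AB}$, where $\eta$ is diagonal with entries $\pm1$. The general cubic supercharges are
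\be\label{Qgen}
Q_\alpha=\rho^i_{\alpha A}(x)\,\psi^Ap_i+C_{\alpha ABC}(x)\,\psi^A\psi^B\psi^C+w_{\alpha A}(x,s)\,\psi^A .
\ee
The spin variables $s$ are coordinates on any Poisson manifold, and they commute with $x$, $p$ and $\psi$. No R-symmetry is assumed. The supercharges of \cite{KKLNS} and of Section~2 are of this form. We say that $g$ \emph{admits} \p{Qgen} if \p{alg} holds and the part of $H$ quadratic in the momenta is $g^{ij}p_ip_j$.

Give $x$ and $s$ degree $0$, $\psi$ degree $1$ and $p$ degree $2$, as in \cite{Roytenberg}. All brackets involving $w_\alpha$ have degree at most $2$. So the first two terms of \p{Qgen} satisfy \p{alg} by themselves, with the same metric, and we set $w_\alpha=0$ from now on. For the same reason, what follows also covers deformations of \p{alg} by terms of degree at most $2$, such as the $su(2|1)$ algebra of \cite{SU21}.

Call $g$ \emph{generic at $x_0$} if, in some chart, the Taylor coefficients of the functions $g^{ij}$, $i\leq j$, at $x_0$ are algebraically independent over $\mathbb Q$. We shall prove the following statement.

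\medskip\noindent
{\it Let $g$ be generic at $x_0$. If $n\geq3$, it admits no four cubic supercharges on any neighbourhood of $x_0$. If $n=2$, it admits no five.}
\medskip

Genericity at a point, in a fixed chart, requires countably many nonzero polynomials not to vanish. Each of these conditions is open and dense in the $C^\infty$ topology. Hence the metrics which are generic at all points of a countable dense set form a residual set, and for them the statement applies to every open subset of $M$. An explicit analytic example near $x=0$ is
\be
g^{ij}=\delta^{ij}+\frac1{2n}\sum_I\exp\big(-\sqrt{\ell_{ij,I}}\,\big)\,x^I ,
\ee
where $I$ runs over multi-indices and the $\ell_{ij,I}=\ell_{ji,I}$ are otherwise distinct primes. It is generic at the origin by the Lindemann--Weierstrass theorem.

The proof compares numbers of free Taylor coefficients, as was done for Hessian metrics in \cite{AA}, following a count of Bryant. There the unknowns are $n+1$ functions from the outset. Here their number grows with $r$, and we must show that effectively at most $n+1$ of them affect the metric. Hull \cite{Hull} found a corresponding description by one scalar potential for $\cN{=}\,4$ models with simultaneously integrable complex structures.

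\subsection{Linearization}
Suppose that $g$ is generic at $x_0=0$ and admits $\cN$ cubic supercharges. We replace all functions by their Taylor series. Let $\cL$ be the real vector space of $\cN$-tuples $f_\alpha$ of degree $3$, with formal power series coefficients, such that
\be\label{lin}
\{Q_\alpha,f_\beta\}+\{Q_\beta,f_\alpha\}=\delta_{\alpha\beta}\,h\qquad\textrm{for some }h .
\ee
Write the part of $h$ quadratic in the momenta as $\sigma(f)^{ij}p_ip_j$. Thus $\sigma(f)$ is the variation of the inverse metric.

We first show that $\sigma$ maps $\cL$ onto all symmetric tensors with formal coefficients. The Taylor coefficients of $g^{ij}$ extend to a transcendence basis of $\R$ over $\mathbb Q$. In characteristic zero, any assignment of real values on such a basis extends to a derivation ${\sf d}:\R\to\R$. So there is a derivation taking any prescribed values on these coefficients. Let it act coefficientwise on power series. Order by order, \p{alg} consists of polynomial relations with rational coefficients. Therefore $f_\alpha={\sf d}Q_\alpha$ solves \p{lin}, with $\sigma(f)^{ij}={\sf d}g^{ij}$ arbitrary.

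Next we bound the image of $\sigma$ from above. Give $x$ weight $1$, $\psi$ weight $\frac12$ and $p$ weight $0$. The bracket lowers the weight by $1$. Monomials of degree $3$ have weights $m+\frac12$ with $m=0,1,\ldots$, and the lowest-weight part of $Q_\alpha$ is
\be
Q^0_\alpha=\rho^i_{\alpha A}(0)\,\psi^Ap_i,\qquad \{Q^0_\alpha,Q^0_\beta\}=\delta_{\alpha\beta}\,g^{ij}(0)\,p_ip_j .
\ee
Put $D_\alpha=\{Q^0_\alpha,\cdot\,\}$. Let $S_m$ be the space of tuples of degree $3$ and weight $m+\frac12$ which solve the constant-coefficient system
\be\label{lin0}
D_\alpha f_\beta+D_\beta f_\alpha=\delta_{\alpha\beta}\,h .
\ee
It contains the subspace $G_m$ of tuples $D_\alpha\Lambda$, where $\Lambda=\Lambda_{AB}(x)\psi^A\psi^B$ and the $\Lambda_{AB}$ are homogeneous polynomials of order $m$ in $x$.

Let $\cL_m\subset\cL$ consist of the tuples with no terms of weight below $m+\frac12$. The weight-$(m+\frac12)$ part of $f\in\cL_m$ lies in $S_m$. Suppose that it equals $D_\alpha\Lambda\in G_m$. By the Jacobi identity, $\{Q_\alpha,\Lambda\}$ solves \p{lin} with $h=\{H,\Lambda\}$, and this $h$ has no term quadratic in $p$. So $f_\alpha-\{Q_\alpha,\Lambda\}$ lies in $\cL_{m+1}$ and has the same image under $\sigma$ as $f$. It follows that
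\be
\dim\,\sigma(\cL_m)/\sigma(\cL_{m+1})\ \leq\ \dim S_m-\dim G_m .
\ee
Tensors in $\sigma(\cL_{l+1})$ have no Taylor coefficients of order $\leq l$. Since $\sigma$ is onto, we conclude that for every $l$
\be\label{count}
\frac{n(n+1)}2\binom{n+l}{n}\ \leq\ \sum_{m=0}^l\big(\dim S_m-\dim G_m\big).
\ee

\subsection{Counting the deformations}
The growth of $\dim S_m$ is read off from the symbol of \p{lin0}, obtained by replacing $\partial/\partial x^i$ with a covector $\xi_i$. Indeed, $S_m$ is dual to a graded component of the cokernel of the transposed symbol matrix. This cokernel is a finitely generated graded module over $\R[\xi]$, and its rank is the dimension $\mathsf s$ of the kernel of the symbol at a generic $\xi$. The same reasoning applies to the kernel of $\Lambda\mapsto D_\alpha\Lambda$. If the symbol of this second map has generic rank $\mathsf g$, the Hilbert--Serre theorem gives
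\be\label{hilb}
\dim S_m-\dim G_m=(\mathsf s-\mathsf g)\,\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).
\ee

It remains to estimate $\mathsf s-\mathsf g$. Fix a real $\xi\neq0$. The symbols act on polynomials in $p$ and $\psi$ as
\be
D_\alpha=-\lambda_\alpha+\eta^{AB}\rho^i_{\alpha A}(0)\,p_i\,\frac{\partial}{\partial\psi^B},\qquad
\lambda_\alpha=\xi_i\,\rho^i_{\alpha A}(0)\,\psi^A ,
\ee
and they obey
\be
D_\alpha D_\beta+D_\beta D_\alpha=-2\,\delta_{\alpha\beta}\,t,\qquad t=g^{ij}(0)\,\xi_ip_j .
\ee
The $\cN$ fermions $\lambda_\alpha$ are linearly independent, because $\{\lambda_\alpha,\lambda_\beta\}=\delta_{\alpha\beta}\,g^{ij}(0)\xi_i\xi_j$.

Let $f$ solve \p{lin0} at the level of symbols. For each $\alpha$, with no summation, $h=2D_\alpha f_\alpha$. Hence
\be\label{key}
D_\alpha h=-2\,t\,f_\alpha .
\ee
Let $\bar h$ be the class of $h$ modulo $t$. It is annihilated by all $D_\alpha$. The first term of $D_\alpha$ raises the number of fermions and the second lowers it. So the component of $\bar h$ with the largest number of fermions is annihilated by every $\lambda_\alpha$, and is therefore a multiple of $\lambda_1\cdots\lambda_\cN$.

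But $h$ has degree $4$. For $\cN\geq5$ this forces $\bar h=0$. For $\cN{=}\,4$, either $\bar h=0$ or its top component is a nonzero constant times $\lambda_1\lambda_2\lambda_3\lambda_4$. In that case the solutions with $\bar h=0$ form a subspace of codimension at most one.

If $\bar h=0$, write $h=-2t\phi$ with $\phi$ of degree $2$. Since $t$ is not a zero divisor, \p{key} gives $f_\alpha=D_\alpha\phi$. Now $\phi=\phi^ip_i+\Lambda$, so such solutions span at most $n+\mathsf g$ dimensions. Thus
\be\label{sg}
\mathsf s-\mathsf g\leq n+1\quad\textrm{for }\cN{=}\,4,\qquad\qquad
\mathsf s-\mathsf g\leq n\quad\textrm{for }\cN\geq5 ,
\ee
independently of $r$ and $\eta$.

Inserting \p{hilb} into \p{count} and letting $l\to\infty$ yields $n(n+1)/2\leq\mathsf s-\mathsf g$. By \p{sg} this requires $n\leq2$ for $\cN{=}\,4$, and it is impossible for $n\geq2$ and $\cN\geq5$. The statement of Subsection~5.1 is proved.

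Both bounds are attained. Three supercharges always exist by Section~3. Every surface locally has four, since it is locally Hessian \cite{Bryant} and so carries a solution of \p{cW}.

\subsection{Beyond cubic supercharges}
For ghost-free geodesic motion the cubic form is no restriction. Suppose that $\eta>0$ and $H|_{\psi=0}=g^{ij}p_ip_j$, and let the $Q_\alpha(x,p,\psi)$ be arbitrary smooth odd functions obeying \p{alg}. The coefficient of the term of $Q_\alpha$ linear in $\psi$ has squared norm $g^{ij}p_ip_j$, so it vanishes at $p=0$. The Taylor expansion of $Q_\alpha$ in $p$ and $\psi$ therefore starts in degree $3$, and its leading part solves \p{alg} with the same metric. Hence, for $n\geq3$, geodesic motion in a generic metric has no smooth ghost-free $\cN{=}\,4$ extension at all.

If a ghost is allowed, one further order in the fermions is enough. Start from any model $(Q_\alpha,H)$ of Section~3, with $\alpha=1,2,3$, and let $Y$ embed $(M,g)$ isometrically into $\R^L$. Add fermions $\zeta^I$, $\theta$ and $\pi$, whose only nonzero brackets are $\{\zeta^I,\zeta^J\}=\delta^{IJ}$ and $\{\theta,\pi\}=1$. Then
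\be
Q_4=\pi+\tfrac12\,\theta H
\ee
extends \p{alg} to $\cN{=}\,4$, but it is quadratic in the momenta. To correct this we apply the canonical transformation $\exp\{\theta\,\Xi,\cdot\,\}$ with
\be
\Xi=\zeta^I\,g^{ij}\,\partial_iY^I\,p_j .
\ee
The series terminates because $\theta^2=0$, and the result is
\be\label{N4}
\begin{aligned}
&Q'_\alpha=Q_\alpha+\theta\,\{\Xi,Q_\alpha\},\qquad
Q'_4=\pi-\Xi+\tfrac12\,\theta\,\big(H-\{\Xi,\Xi\}\big),\\
&H'=H+\theta\,\{\Xi,H\}.
\end{aligned}
\ee
The bracket $\{\Xi,Q_\alpha\}$ is at most linear in $p$, since $Q_\alpha$ does not contain $\zeta^I$. The terms quadratic in $p$ cancel in $H-\{\Xi,\Xi\}$, since $Y$ is isometric. Both expressions are at most quartic in the fermions.

So \p{N4} is a global $\cN{=}\,4$ mechanics for arbitrary $g$ and $W_\alpha$, with the bosonic Hamiltonian \p{Hbos}. Its supercharges are linear in the momenta and at most quintic in the fermions. By Subsection~5.1, quintic cannot be lowered to cubic for generic metrics with $n\geq3$. The pair $(\theta,\pi)$ has signature $(1,1)$, so the model contains a ghost.

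\section{Conclusions}
We have extended the curved WDVV equations and their prepotential equations to a system which is solvable for every Riemannian metric and every prepotential. Its solutions come from isometric immersions into flat space, and each yields three cubic supercharges. Together with the obstruction of Section~5, this fixes the maximal local supersymmetry of a generic metric within the class of cubic supercharges: it is $\cN{=}\,4$ for $n=2$ and $\cN{=}\,3$ for $n\geq3$. In particular, no increase in the number of fermions can extend the cubic $\cN{=}\,4$ construction of \cite{KKLNS} to all metrics.

Several questions remain open. We do not know which closed manifolds carry global ghost-free $\cN{=}\,3$ models, since our construction needs a flat comparison metric. We also do not know whether the ghost in \p{N4} can be removed, keeping the supercharges linear in the momenta, when the potential is strictly positive. Finally, we have not considered spin variables in the cubic terms, nor quantization.

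\end{document}
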